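\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Consequence}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of the zero-range limit for potentials
with a strong repulsive core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"aunlich, Hainzl and Seiringer proved that three-dimensional
Schr\"odinger operators with short-range potentials converge in norm
resolvent sense to a point interaction, even in the presence of a strong
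repulsive core. We give a short proof of their theorem. With a suitable
weight on the attractive part, the Birman--Schwinger problem becomes
uniformly invertible, and the limit can be taken factor by factor. A
separate argument removes all hypotheses specific to the attractive part.
\end{abstract}

\section{Introduction}

A point interaction in $\R^3$ idealizes a force whose range is negligible
but whose scattering length is not. One justifies it by showing that
$-\Delta+V_\ell$ converges when the range $\ell$ of the potential tends to
zero and the scattering length $a(V_\ell)$ tends to a limit $a$. For
rescalings of one fixed potential this is classical \cite{AGH,AGHH}; see
\cite{GY,NS} for later developments in that setting. The $L^1$-norm of such
potentials tends to zero. Models of cold Fermi gases, however, call for a
repulsive core whose integral survives the limit \cite{BHS-BCS}.

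Br\"aunlich, Hainzl and Seiringer \cite{BHS} proved norm resolvent
convergence for a class of potentials that admits such cores. We know of no
other proof of their theorem. The difficulty they face is that the
Birman--Schwinger operator $B_\ell$ is large and not self-adjoint, while
$(1+B_\ell)^{-1}$ diverges. They split off a non-orthogonal eigenprojection,
bound the remainder by comparing the eigenvectors of two operators, and
derive moment estimates for the eigenvector of $B_\ell$. The divergence is
then followed through each term of an expansion of the resolvent.

We show that a different factorization of the potential makes these steps
unnecessary. If $\eps$ is the modulus of the small eigenvalue of $1+B_\ell$,
we use
\[
  u=\bigl(V_\ell^++\eps^{-1}V_\ell^-\bigr)^{1/2}
  \qquad\text{in place of}\qquad |V_\ell|^{1/2}.
\]
This function is still bounded in $L^2$ and still concentrates at the
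origin. But now the inverse in the resolvent formula is bounded uniformly in
$\ell$, by a one-line inequality between self-adjoint operators
(Lemma~\ref{lem:key}). Nothing diverges, and no eigenvector appears.

The weight and this inequality are the new points. The resolvent formula,
the two kernel estimates and the rank-one inversion in
Section~\ref{sec:proof1} are standard and are also used in \cite{AGHH,BHS}.
The passage to a self-adjoint operator isospectral to $B_\ell$ is considered
in \cite[Remark~6]{BHS}, where, without the weight, it gives a bound that is
too weak.

\section{Main Results}
\label{sec:results}

Let $(V_\ell)_{\ell>0}$ be real functions in $L^1(\R^3)\cap L^{3/2}(\R^3)$,
with positive and negative parts $V_\ell^\pm\ge0$. The form sum
$H_\ell=-\Delta+V_\ell$ is self-adjoint on
$\{\psi\in H^1:(-\Delta+V_\ell)\psi\in L^2\}$. We write $p^2=-\Delta$ and,
for $\Im k>0$ or $k=0$,
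\[
  G_k=\frac1{p^2-k^2},\qquad g_k(x)=\frac{\ee^{ik|x|}}{4\pi|x|},
\]
so that $G_k$ has kernel $g_k(x-y)$. Let $J_\ell=1$ where $V_\ell\ge0$ and
$J_\ell=-1$ elsewhere, and put
\[
  X_\ell=|V_\ell|^{1/2}G_0|V_\ell|^{1/2},\qquad
  X_\ell^-=(V_\ell^-)^{1/2}G_0(V_\ell^-)^{1/2},\qquad
  B_\ell=J_\ell X_\ell .
\]
Following \cite{HS,BHS}, the scattering length $a_\ell=a(V_\ell)$ is given by
\begin{equation}\label{eq:a}
  4\pi a_\ell
  =\bigl\langle|V_\ell|^{1/2}\big|(1+B_\ell)^{-1}J_\ell|V_\ell|^{1/2}\bigr\rangle
  =\bigl\langle|V_\ell|^{1/2}\big|(J_\ell+X_\ell)^{-1}|V_\ell|^{1/2}\bigr\rangle .
\end{equation}
All estimates are for small $\ell$. Constants may depend on $k$ but not on
$\ell$, and for operators $O(\cdot)$ refers to the operator norm on
$L^2(\R^3)$.

\begin{assumption}\label{asm}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V_\ell\in L^{3/2}$ and $(1+|x|^2)V_\ell\in L^1$.
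\item\label{A2} The lowest eigenvalues $e_\ell$ of $1+B_\ell$ and $e_\ell^-$
  of $1-X_\ell^-$ are simple, with $0\ne e_\ell\to0$ and
  $e_\ell^-=O(e_\ell)$. The remaining eigenvalues stay away from $0$,
  uniformly in $\ell$.
\item\label{A3} $\int|V_\ell|=O(1)$ and $\int V_\ell^-=O(e_\ell)$.
\item\label{A4} $\int|x|^2|V_\ell|=O(e_\ell^2)$ and
  $\int|x|^2V_\ell^-=O(e_\ell^3)$.
\item\label{A5} $a_\ell\to a\in\R$ as $\ell\to0$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{BHS}, with \ref{A2} in the form that is
stated in Remark~1 of that paper and used in its proofs. The following is
\cite[Theorem~1]{BHS}, together with the error bound of
\cite[Lemma~4]{BHS}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{asm} hold, and let $\Im k>0$ and $1+ika\ne0$. For small
$\ell$, the number $k^2$ lies in the resolvent set of $H_\ell$, and
\begin{equation}\label{eq:main}
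  \frac1{H_\ell-k^2}
  =G_k-\frac{4\pi a_\ell}{1+ika_\ell}\,|g_k\rangle\langle\bar g_k|
  +O(|e_\ell|^{1/2}).
\end{equation}
In particular, as $\ell\to0$,
\begin{equation}\label{eq:limit}
  \frac1{H_\ell-k^2}\longrightarrow
  G_k-\frac{4\pi a}{1+ika}\,|g_k\rangle\langle\bar g_k|
  \qquad\text{in norm.}
\end{equation}
\end{theorem}

\begin{remark}
The rank-one operator has kernel $g_k(x)g_k(y)$; it is denoted
$|g_k\rangle\langle g_k|$ in \cite{BHS}. The limit is the resolvent of the
point interaction with scattering length $a$ \cite[Chapter~I.1]{AGHH}.
\end{remark}

In \cite{BHS}, assumption \ref{A2} is first worded in terms of zero-energy
resonances, without the word ``lowest''. Our second theorem covers that
reading too. In fact it needs neither \ref{A3} nor any separate condition on
$V_\ell^-$. Its proof, in Section~\ref{sec:proof2}, plays no role in that of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
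Suppose that $1+B_\ell$ has a simple eigenvalue $e_\ell$, not necessarily
the lowest, with $0\ne e_\ell\to0$, and that its remaining eigenvalues stay
uniformly away from $0$. Assume \ref{A1}, \ref{A5} and
$\int|x|^2|V_\ell|=O(e_\ell^2)$. Then the conclusions of
Theorem~\ref{thm:main} hold, with error $O(|e_\ell|^{1/6})$ in
\eqref{eq:main}.
\end{theorem}

We now give the estimate behind Theorem~\ref{thm:main}. From here on
$\eps=|e_\ell|$, and we mostly omit the index $\ell$. By Sobolev's
inequality, $|p|^{-1}$ is bounded from $L^2$ to $L^6$ and from $L^{6/5}$ to
$L^2$. Together with Rellich's theorem, this shows that $w|p|^{-1}$ is
compact on $L^2$ for $w\in L^3$. Define the self-adjoint operators
\[
  K^\pm=|p|^{-1}V^\pm|p|^{-1},\qquad K=1+K^+-K^- .
\]
The products $ST$ and $TS$ of two bounded operators have the same nonzero
eigenvalues, with the same multiplicities. This applies to $K-1$ and $B$,
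and to $K^-$ and $X^-$. Hence \ref{A2} gives
\begin{equation}\label{eq:spec}
  |K|\ge\eps,\qquad K^-\le1+C\eps .
\end{equation}

\begin{lemma}\label{lem:key}
If \eqref{eq:spec} holds, then $K^++\eps K^-\le C|K|$.
\end{lemma}

\begin{proof}
$K^++\eps K^-=K-1+(1+\eps)K^-\le K+C'\eps\le(1+C')|K|$.
\end{proof}

Guided by this inequality, we factorize $V=u\sigma u$ with
\[
  u=(V^++\eps^{-1}V^-)^{1/2},\qquad
  \sigma=\begin{cases}1&\text{where }V\ge0,\\-\eps&\text{where }V<0,\end{cases}
\]
and set
\[
  M_k=\sigma^{-1}+uG_ku .
\]
Assumptions \ref{A3} and \ref{A4} say exactly that
\begin{equation}\label{eq:u}
  \int u^2=O(1),\qquad\int|x|^2u^2=O(\eps^2).
\end{equation}

\begin{corollary}\label{cor}
If \eqref{eq:spec} holds, then $M_0$ is invertible, $M_0^{-1}=O(1)$, and
$\langle u|M_0^{-1}u\rangle=4\pi a_\ell$.
\end{corollary}

\begin{proof}
With $Z=u|p|^{-1}$ we have $M_0=\sigma^{-1}+ZZ^*$ and $K=1+Z^*\sigma Z$.
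Multiplying out shows that
\begin{equation}\label{eq:inverse}
  M_0^{-1}=\sigma-\sigma ZK^{-1}Z^*\sigma .
\end{equation}
The subtracted term is $Y\sgn(K)Y^*$ with $Y=\sigma Z|K|^{-1/2}$. Since
$\sigma^2u^2=V^++\eps V^-$, Lemma~\ref{lem:key} yields
\[
  Y^*Y=|K|^{-1/2}(K^++\eps K^-)|K|^{-1/2}\le C,
\]
and so $M_0^{-1}=O(1)$. The last claim is \eqref{eq:a}, because
$|\sigma|^{1/2}u=|V|^{1/2}$ and $|\sigma|^{1/2}M_0|\sigma|^{1/2}=J+X$.
\end{proof}

\begin{remark}
Apart from $0\ne\eps\to0$, the proof of Theorem~\ref{thm:main} uses \ref{A2}
only through \eqref{eq:spec}. It needs neither simplicity of the eigenvalues
nor a gap of order one. Note also that $a_\ell=O(1)$ by \eqref{eq:u} and
Consequence~\ref{cor}, so an infinite limit $a$ cannot occur under
\ref{A1}--\ref{A4}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

If $M_k$ is invertible, then $k^2$ lies in the resolvent set of $H_\ell$ and
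\begin{equation}\label{eq:res}
  \frac1{H_\ell-k^2}=G_k-(G_ku)\,M_k^{-1}\,(uG_k).
\end{equation}
To verify this familiar formula \cite[Appendix~B]{AGHH}, take $f\in L^2$ and
put $\xi=M_k^{-1}uG_kf$ and $\psi=G_k(f-u\xi)$. Then $\psi\in H^1$, since
$u\xi\in L^{6/5}\subset H^{-1}$. Moreover $u\psi=\sigma^{-1}\xi$, so
$V\psi=u\xi$ and $(H_\ell-k^2)\psi=f$. Thus $H_\ell-k^2$ is onto, and hence
invertible because $H_\ell$ is self-adjoint.

We begin with the outer factors in \eqref{eq:res}. Since
$k^2\notin[0,\infty)$, we have $|p^2-k^2|\ge cp^2$ with $c>0$. By
Plancherel's theorem,
\[
  \int|g_k(x-y)-g_k(x)|^2\dd x
  \le C\int\frac{\min\{4,|p|^2|y|^2\}}{|p|^4}\dd p=C'|y| .
\]
By \eqref{eq:u} and the Cauchy--Schwarz inequality,
$\int|y|\,u(y)^2\dd y=O(\eps)$. Estimating Hilbert--Schmidt norms, we obtain
\begin{equation}\label{eq:outer}
  G_ku=|g_k\rangle\langle u|+O(\eps^{1/2}),\qquad
  uG_k=|u\rangle\langle\bar g_k|+O(\eps^{1/2}).
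\end{equation}

For the middle factor, Taylor's formula gives
$|g_k(x)-g_0(x)-\frac{ik}{4\pi}|\le C|x|$ on $\R^3$, and \eqref{eq:u} gives
$\iint u(x)^2|x-y|^2u(y)^2\dd x\dd y=O(\eps^2)$. Therefore
\[
  M_k=\widetilde M+O(\eps),\qquad
  \widetilde M=M_0+\frac{ik}{4\pi}|u\rangle\langle u| .
\]
The numbers $1+ika_\ell$ stay away from zero by \ref{A5}. Hence, by
Consequence~\ref{cor}, the rank-one perturbation $\widetilde M$ has the
inverse
\[
  \widetilde M^{-1}
  =M_0^{-1}-\frac{ik}{4\pi(1+ika_\ell)}\,M_0^{-1}|u\rangle\langle u|M_0^{-1}
  =O(1).
\]
A Neumann series now shows that $M_k$ is invertible for small $\ell$, with
$M_k^{-1}=\widetilde M^{-1}+O(\eps)$. In particular,
\begin{equation}\label{eq:middle}
  M_k^{-1}=O(1),\qquad
  \langle u|M_k^{-1}u\rangle=\frac{4\pi a_\ell}{1+ika_\ell}+O(\eps).
\end{equation}
All three factors in \eqref{eq:res} are thus uniformly bounded. Inserting
\eqref{eq:outer} and \eqref{eq:middle} gives \eqref{eq:main}, and
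\eqref{eq:limit} follows from \ref{A5}. \qed

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:proof2}

Under the hypotheses of Theorem~\ref{thm:general} we have no bound on $K^-$,
and we use the gap instead. By the spectral theorem,
\begin{equation}\label{eq:gap}
  K^{-1}=e_\ell^{-1}|\chi\rangle\langle\chi|+O(1)
\end{equation}
with a unit vector $\chi$. Let $\dot H^1=|p|^{-1}L^2$ be the space of
$L^6$-functions with gradient in $L^2$. Let $\D$ be the space of bounded
continuous functions $h$ with $\nabla h\in H^1$, and put
$\|h\|_\D=|h(0)|+\|\Delta h\|_2$. For $h\in\D$, the inequalities of
Morrey--Sobolev and Hardy give
\begin{equation}\label{eq:MH}
  |h(x)-h(0)|\le C|x|^{1/2}\|\Delta h\|_2,\qquad
  \sup_y\|g_0(\cdot-y)\nabla h\|_2\le C\|\Delta h\|_2 .
\end{equation}
Formula \eqref{eq:inverse} and the identity
$\langle u|M_0^{-1}u\rangle=4\pi a_\ell$ only require $K$ to be invertible.
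So the Hermitian form on $\D$ defined by
\begin{equation}\label{eq:T}
  T(\varphi,h)=\langle u\varphi|M_0^{-1}uh\rangle
  =\int V\bar\varphi h
  -\bigl\langle|p|^{-1}V\varphi\,\big|\,K^{-1}|p|^{-1}Vh\bigr\rangle
\end{equation}
satisfies $T(1,1)=4\pi a_\ell$.

\begin{lemma}\label{lem:T}
For $\varphi,h\in\D$,
\[
  \bigl|T(\varphi,h)-4\pi a_\ell\,\overline{\varphi(0)}\,h(0)\bigr|
  \le C\eps^{1/6}\|\varphi\|_\D\|h\|_\D .
\]
\end{lemma}

\begin{proof}
We take a cutoff function from the classical zero-energy scattering problem
for the nonnegative potential $|V|$; compare \cite{KL} and
\cite[Appendix~A]{LY}. Let $\eta$ minimize the continuous, coercive and
strictly convex functional
\[
  \mathcal E(\eta)=\int|\nabla\eta|^2+\int|V|(1-\eta)^2
\]
over the real functions in $\dot H^1$. Truncation shows that $0\le\eta\le1$.
The Euler--Lagrange equation is $-\Delta\eta=\mu$ with $\mu=|V|(1-\eta)$.
Hence $\eta=g_0*\mu$ and $\mathcal E(\eta)=\int\mu$. The trial function
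$\min\{1,R/|x|\}$ has energy at most $4\pi R+C\eps^2/R^2$. Choosing
$R=\eps^{2/3}$, we find
\begin{equation}\label{eq:mu}
  \int\mu\le C\eps^{2/3},\qquad
  \int|x|\mu\le\Bigl(\int\mu\Bigr)^{1/2}\Bigl(\int|x|^2|V|\Bigr)^{1/2}
  \le C\eps^{4/3}.
\end{equation}
Define a seminorm by $N(h)^2=\int\mu|h|^2+\|\eta\nabla h\|_2^2$. Minkowski's
inequality and \eqref{eq:MH} give
$\|\eta\nabla h\|_2\le C\|\Delta h\|_2\int\mu$. With \eqref{eq:MH} and
\eqref{eq:mu}, it follows that
\begin{equation}\label{eq:N}
  N(1)\le C,\qquad N\bigl(h-h(0)\bigr)\le C\eps^{2/3}\|\Delta h\|_2 .
\end{equation}

Set $\alpha_h=|p|(\eta h)$ and $\beta_h=|p|^{-1}V(1-\eta)h$. Both have
$L^2$-norm at most $N(h)$, since
\begin{align*}
  \|\alpha_h\|_2^2
  &=\|\eta\nabla h\|_2^2+\int\nabla\eta\cdot\nabla(\eta|h|^2)
   =\|\eta\nabla h\|_2^2+\int\mu\eta|h|^2,\\
  \|\beta_h\|_2^2
  &\le\iint\mu(x)g_0(x-y)\mu(y)\,\frac{|h(x)|^2+|h(y)|^2}2\dd x\dd y
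   =\int\mu\eta|h|^2 .
\end{align*}
In \eqref{eq:T} we split $h=\eta h+(1-\eta)h$, so that
$|p|^{-1}Vh=K\alpha_h+(\beta_h-\alpha_h)$, and likewise for $\varphi$.
Expanding gives
\[
  T(\varphi,h)=\int V(1-\eta)^2\bar\varphi h
  +\langle\alpha_\varphi|\alpha_h\rangle
  -\bigl\langle\beta_\varphi-\alpha_\varphi\big|K^{-1}(\beta_h-\alpha_h)\bigr\rangle .
\]
Let $\lambda(h)=\langle\chi|\beta_h-\alpha_h\rangle$. Then
$|\lambda(h)|\le2N(h)$ and, by \eqref{eq:gap},
\[
  T(\varphi,h)=-e_\ell^{-1}\,\overline{\lambda(\varphi)}\,\lambda(h)
  +O\bigl(N(\varphi)N(h)\bigr).
\]
Since $T(1,1)$ is bounded by \ref{A5}, this forces
$\lambda(1)=O(\eps^{1/2})$. If $\varphi(0)=h(0)=0$, we conclude from
\eqref{eq:N} that
\[
  |T(1,h)|\le C\eps^{1/6}\|\Delta h\|_2,\qquad
  |T(\varphi,h)|\le C\eps^{1/3}\|\Delta\varphi\|_2\|\Delta h\|_2 .
\]
The general case follows by splitting off the constants $\varphi(0)$ and
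$h(0)$.
\end{proof}

To finish, we solve $(H_\ell-k^2)\psi=f$ up to a small error, a method also
used for one-dimensional problems \cite{Gol}. The function $\gamma=g_0-g_k$
belongs to $\D$, with $\gamma(0)=-ik/(4\pi)$ and $\Delta\gamma=k^2g_k$. For
$f\in L^2$ with $\|f\|_2\le1$, put
\[
  q=\frac{T(1,G_kf)}{1-T(1,\gamma)}
   =\frac{4\pi a_\ell}{1+ika_\ell}\langle\bar g_k|f\rangle+O(\eps^{1/6}),
  \qquad h=G_kf+q\gamma ,
\]
where we used Lemma~\ref{lem:T}. Then $T(1,h)=q$ and $\|h\|_\D\le C$. Define
\[
  \omega=|p|^{-1}K^{-1}|p|^{-1}Vh\in\dot H^1,\qquad r=qg_0-\omega,\qquad
  \psi=h-\omega=G_kf-qg_k+r .
\]
By construction $-\Delta\omega=V\psi$ and
$T(\varphi,h)=\int\bar\varphi V\psi$. For $\varphi\in C_c^\infty(\R^3)$,
Lemma~\ref{lem:T} therefore gives
\[
  \Bigl|\int r\,\Delta\bar\varphi\Bigr|
  =\bigl|T(\varphi,h)-q\,\overline{\varphi(0)}\bigr|
  =\bigl|T(\varphi-\varphi(0),h)\bigr|
  \le C\eps^{1/6}\|\Delta\varphi\|_2 .
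\]
By the Riesz representation theorem and Weyl's lemma, $r$ is the sum of a
function of $L^2$-norm $O(\eps^{1/6})$ and a harmonic function. The latter
lies in $L^2+L^6$, so it vanishes by the mean value property. Thus
$\|r\|_2=O(\eps^{1/6})$. In particular $\psi\in L^2$, and
$\nabla\psi=\nabla h-\nabla\omega\in L^2$. Furthermore,
\[
  (-\Delta+V)\psi=-\Delta h=f+k^2(G_kf-qg_k)=f+k^2(\psi-r).
\]
Hence $\psi$ lies in the domain of $H_\ell$, and the linear map
$\Psi:f\mapsto\psi$ satisfies
\[
  (H_\ell-k^2)\Psi=1+O(\eps^{1/6}),\qquad
  \Psi=G_k-\frac{4\pi a_\ell}{1+ika_\ell}|g_k\rangle\langle\bar g_k|
  +O(\eps^{1/6}).
\]
For small $\ell$, the operator $H_\ell-k^2$ is therefore onto, hence
invertible, and its inverse equals $\Psi+O(\eps^{1/6})$. \qed

\end{document}
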